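# A short proof of the tilted-Jeffreys capacity formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Combes determined, up to $o(1)$, the cost-constrained capacity of a channel with $n$ conditionally i.i.d. outputs. Their proof rests on the uniform expansion of Bayes redundancy due to Clarke and Barron. We give a short proof that does not use this expansion. Achievability follows from the chain rule and the Gaussian maximum-entropy bound. The converse follows from a one-sided local estimate and Fatou's lemma. The parameter set may be any compact set, and the Fisher information may be singular.

## 1. The theorem

Logarithms are natural. Let $p_t$ be probability densities with respect to a $\sigma$-finite measure $\nu$, and let $\Theta\subset\mathbb R^d$ be compact. The score is $s_t=\nabla_t\log p_t$. We set $s_t$ and $\nabla_t s_t$ to zero where $p_t=0$. Write
$$J(t)=\mathbb E_t[s_ts_t^\top],\qquad j(t)=\sqrt{\det J(t)},\qquad L_n=\frac d2\log\frac n{2\pi e}.$$
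We use $|\cdot|$ for Euclidean and operator norms, and $\|\cdot\|$ for the norm of $L^2(\nu)$. There are two assumptions.

**(A1)** Distinct points of $\Theta$ give distinct distributions.

**(A2)** On an open set $U\supset\Theta$, the map $t\mapsto p_t(y)$ is $C^2$ for almost every $y$, and for some $\epsilon>0$,
$$\sup_{t\in U}\mathbb E_t\big[\,|s_t|^{2+\epsilon}+|\nabla_t s_t|^2\,\big]<\infty .$$

These follow from conditions (i)–(iii) of [1, Appendix A]. The moments there are finite and continuous at each point of the compact set $\Theta$, so they are bounded near $\Theta$ (see also Remark 2). We have dropped the local supremum that [1] places inside the Hessian moment.

Let $\theta$ have law $W$ on $\Theta$. Given $\theta$, let $Y_1,Y_2,\dots$ be i.i.d. with density $p_\theta$. Put $Y^n=(Y_1,\dots,Y_n)$ and $I_n(W)=I(\theta;Y^n)$. Let the cost $c:\Theta\to[0,\infty)$ be continuous, as [1] implicitly requires, or merely bounded and lower semicontinuous. The capacity, the Jeffreys factor and the tilted Jeffreys prior are
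$$\mathrm{Cap}_n=\sup_{W:\ \int c\,dW\le P}I_n(W),\qquad \mathsf{JF}(\lambda)=\int_\Theta e^{-\lambda(c-P)}j,\qquad w_\lambda=\frac{e^{-\lambda(c-P)}j}{\mathsf{JF}(\lambda)}.$$
Let $\lambda^*$ be the smallest $\lambda\ge0$ with $\int c\,w_\lambda\le P$. As in [1], the statement presupposes that these objects exist.

**Theorem** ([1, Theorem 1]). *Under (A1) and (A2), as $n\to\infty$:*

(a) $\mathrm{Cap}_n=L_n+\log\mathsf{JF}(\lambda^*)+o(1)$.

(b) $I_n(w_{\lambda^*})=\mathrm{Cap}_n+o(1)$.

(c) *For every continuous, strictly positive probability density $w$ on $\Theta$,*
$$I_n(w)-\mathrm{Cap}_n\ \longrightarrow\ -D(w\|w_{\lambda^*})+\lambda^*\int(c-P)\,w\ \in[-\infty,\infty).$$

To obtain the version in bits, divide by $\log2$ and replace $\lambda$ by $\lambda\log 2$.

## 2. Previous work and what is new

Expansions of $I_n(w)$ for a fixed prior go back to Ibragimov and Hasminskii [2] and Efroimovich [3]. Clarke and Barron [4, 5] proved the capacity formula without a cost, for positive definite $J$. Yang and Combes [1] added the cost by a Lagrangian argument, quoting [5] for the analysis.

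To my knowledge, [1] together with [5] is the simplest existing route to the theorem. It approximates the Bayes mixture from both sides by Laplace's method, in expectation and uniformly in the parameter. This requires quantitative control of distant parameters and of atypical samples. Recent work on pointwise regret [6] also uses Laplace's method. Efroimovich's inequality gives a shorter route to upper bounds for a fixed smooth prior (see [7]). It involves the Fisher information of the prior, so it does not bound the supremum over all input laws.

The contribution here is the proof, which rests on two devices.

1. **Reveal a small cell containing $\theta$.** Inside the cell, one sample mean is nearly efficient for every $n$. Revealing the cell costs its conditional entropy given the data, which tends to zero by identifiability alone. No upper bound on the mixture density, maximum likelihood estimator, hypothesis test or rate of consistency is needed.

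2. **Build the converse prior as an upper envelope of local losses.** The resulting bound holds at every point of $\Theta$ by construction. Only a one-sided limit without a rate remains to be proved. Boundary points and singular $J$ need no separate estimates.

The second device also repairs a gap in [1], whose uniform-convergence lemma fails at boundary points (Remark 1).

Several ingredients are classical. Combining an estimator with the maximum-entropy bound is standard; see, for example, Brunel and Nadal [8]. The identifiability argument is Doob's [9]. In Lemma 3, Step 1 adapts an idea from [10, Chapter I], and Step 2 is Le Cam's expansion (cf. [11, Theorem 7.2]). All of these are proved below. We import only textbook facts about entropy and convergence, the laws of large numbers, and Lyapunov's central limit theorem.

## 3. Truncating the score

Put $\xi_t=\sqrt{p_t}$, $g_t=s_t\xi_t$ and $\alpha=\epsilon/(2+\epsilon)$. Then $J(t)=\int g_tg_t^\top d\nu$. Constants $C$ depend only on the family and on $\Theta$.

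**Lemma 1.** *The map $t\mapsto\xi_t\in L^2(\nu)$ is $C^1$ on $U$, with gradient $g_t/2$. For every closed ball $B\subset U$ with centre $a$ and radius $r\le1$, there is a bounded $\mathbb R^d$-valued function $\psi(y)$ such that*
$$\|g_t-g_a\|+\|\psi\xi_t-g_a\|\le Cr^\alpha\qquad(t\in B).\tag{1}$$

*Proof.* Let $\tau$ be the projection of $\mathbb R^d$ onto the ball of radius $K=r^{\alpha-1}\ge1$ about the origin. It is 1-Lipschitz. For $t\in B$,
$$\|g_t-\tau(s_t)\xi_t\|^2\le K^{-\epsilon}\,\mathbb E_t|s_t|^{2+\epsilon}\le Cr^{2\alpha}.$$

Move from $a$ to $t$ at unit speed, with $y$ fixed. Where $p>0$, we have $\nabla\xi=g/2$, and the derivative of $\tau(s)\xi$ has norm at most $|\nabla s|\xi+K|g|/2$. By (A2) and Fubini, this bound is integrable along the segment for almost every $y$. Both $\xi$ and $\tau(s)\xi$ are continuous and vanish where $p=0$. We may therefore integrate over the intervals on which $p>0$ and add the results. With Minkowski's inequality, this gives
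$$\xi_t-\xi_a=\frac12\int_0^1(t-a)\cdot g_{a+x(t-a)}\,dx,\qquad \|\tau(s_t)\xi_t-\tau(s_a)\xi_a\|\le CKr=Cr^\alpha .$$

Take $\psi=\tau(s_a)$. Then also $\|\psi(\xi_t-\xi_a)\|\le CKr$, and (1) follows from the triangle inequality. In particular $t\mapsto g_t$ is continuous, so the integral formula shows that $t\mapsto\xi_t$ is $C^1$. ∎

It follows that $J$ is continuous. Differentiating $\|\xi_t\|^2=1$ gives $\mathbb E_ts_t=0$.

## 4. Achievability

**Proposition 2.** *For every bounded probability density $w$ on $\Theta$,*
$$\liminf_n\,\big(I_n(w)-L_n\big)\ge\int w\log\frac jw .$$

*Proof.* Let $\theta\sim w$. Its differential entropy $h(\theta)$ is finite, so we may assume $\mathbb E\log j(\theta)>-\infty$. Fix $\eta\in(0,1)$.

**Step 1: cells.** Let $\sigma(\theta)$ be the least eigenvalue of $J(\theta)$, and let $k=k(\theta)$ be the least positive integer with $\sigma(\theta)\ge2^{-k}$. Since $\det J\le C\sigma$, we have $\mathbb Ek<\infty$. For a large integer $b$, define the label
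$$Q=\big(k,\lfloor2^{bk}\theta\rfloor\big),$$
where the floor is taken in each coordinate. A positive integer variable with finite mean has finite entropy. Given $k$, the label takes at most $C2^{dbk}$ values. Hence $H(Q)<\infty$.

**Step 2: one cell.** Consider a cell $\{Q=q\}$ of positive probability, and choose a point $a$ in it. The cell lies in the ball $B$ of radius $r=\sqrt d\,2^{-bk}$ about $a$. As $b\to\infty$, both $r$ and $r^\alpha/\sigma(a)\le C2^{-k(b\alpha-1)}$ tend to zero uniformly over the cells.

Take $\psi$ from Lemma 1 and put $\mu(t)=\mathbb E_t\psi=\int\psi\xi_t^2\,d\nu$. By (1) and Cauchy–Schwarz, for $t\in B$ the three matrices
$$D\mu(t)=\int(\psi\xi_t)g_t^\top d\nu,\qquad \mathbb E_t[\psi\psi^\top]=\int(\psi\xi_t)(\psi\xi_t)^\top d\nu,\qquad J(t)$$
are within $Cr^\alpha$ of $J(a)$. Fix $b$ so that this error is at most $\eta\sigma(a)$ in every cell. Then, on $B$,
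$$|J(a)^{-1}D\mu(t)-\mathrm{Id}|\le\eta,\qquad \mathbb E_t[\psi\psi^\top]\preceq(1+\eta)J(a),\qquad J(t)\preceq(1+\eta)J(a).\tag{2}$$
The first inequality shows that $\mu$ is injective on $B$ and that $|\det D\mu|\ge(1-\eta)^d\det J(a)$.

Now condition on $Q=q$, and let $T=\frac1n\sum_{i\le n}\psi(Y_i)$. By (2), the error $\mu(\theta)-T$ has covariance at most $(1+\eta)J(a)/n$. Data processing, a change of variables and the Gaussian maximum-entropy bound give, under this conditioning,
$$\begin{aligned}
I(\theta;Y^n)&\ge h(\mu(\theta))-h(\mu(\theta)-T)\\
&\ge h(\theta)+\log\big[(1-\eta)^d\det J(a)\big]-\tfrac12\log\det\frac{2\pi e(1+\eta)J(a)}{n}\\
&\ge L_n+h(\theta)+\mathbb E\log j(\theta)-d\log\frac{1+\eta}{1-\eta}.
\end{aligned}$$
The last line uses the third inequality in (2).

Average over the cells, using
$$h(\theta\mid Q)=h(\theta)-H(Q),\qquad I_n(w)=H(Q)-H(Q\mid Y^n)+I(\theta;Y^n\mid Q).$$
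The terms $H(Q)$ cancel. Thus, for every $n$,
$$I_n(w)\ge L_n+\int w\log\frac jw-d\log\frac{1+\eta}{1-\eta}-H(Q\mid Y^n).\tag{3}$$

**Step 3: $H(Q\mid Y^n)\to0$.** Write $p_t(A)=\int_Ap_t\,d\nu$, which is continuous in $t$. By (A1), the open sets $\{(t,t'):p_t(A)\ne p_{t'}(A)\}$ cover the off-diagonal part of $\Theta^2$. Choose a countable subcover, given by sets $A_1,A_2,\dots$.

The map $t\mapsto(p_t(A_i))_i$ is a continuous injection on the compact set $\Theta$, so its inverse is continuous. Each $p_\theta(A_i)$ is almost surely a limit of empirical frequencies. Therefore $\theta$, and hence $Q$, is almost surely a measurable function of $(Y_1,Y_2,\dots)$.

By martingale convergence, $\mathbb P(Q=q\mid Y^n)\to\mathbf 1_{\{Q=q\}}$ almost surely. With $\phi(x)=-x\log x$,
$$H(Q\mid Y^n)=\sum_q\mathbb E\,\phi\big(\mathbb P(Q=q\mid Y^n)\big).$$
Each term tends to zero, and by Jensen's inequality it is at most $\phi(\mathbb P(Q=q))$. These bounds sum to $H(Q)<\infty$, so the sum tends to zero.

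Let $n\to\infty$ and then $\eta\to0$ in (3). ∎

## 5. The converse

Take $n$ large enough that the $n^{-1/4}$-neighbourhood of $\Theta$ lies in $U$. Write $p_t^n$ for the product density. For a fixed $\theta\in\Theta$ and $Y^n\sim p_\theta^n$, define
$$Z_n(u)=\frac{p^n_{\theta+u/\sqrt n}(Y^n)}{p_\theta^n(Y^n)},\qquad X_n=\int_{|u|<n^{1/4}}Z_n(u)\,du,\qquad F_n(\theta)=-\mathbb E_\theta\log X_n .$$
Since $\mathbb E_\theta Z_n(u)\le1$, we have $F_n(\theta)>-\infty$.

**Lemma 3.** *We have $F_n\le C$ on $\Theta$. If $\theta_n\to\theta$ in $\Theta$, then*
$$\limsup_n e^{F_n(\theta_n)}\le(2\pi e)^{-d/2}j(\theta).$$

*Proof.* **Step 1: $X_n$ is rarely small.** With $t=\theta+u/\sqrt n$,
$$\mathbb E_\theta\big(1-\sqrt{Z_n(u)}\big)^2\le2-2\big(1-\tfrac12\|\xi_t-\xi_\theta\|^2\big)^n\le n\|\xi_t-\xi_\theta\|^2\le C|u|^2 .$$
Average the inequality $1\le2Z_n+2(1-\sqrt{Z_n})^2$ over the ball $B_r=\{|u|<r\}$, where $r\le1$. If $X_n\le\mathrm{vol}(B_r)/4$, the average of $(1-\sqrt{Z_n})^2$ must be at least $1/4$. By Markov's inequality this has probability at most $Cr^2$. Hence $\mathbb P_\theta(X_n\le x)\le Cx^{2/d}$ for all $x>0$, and so
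$$\mathbb E_\theta(-\log X_n-M)_+\le Ce^{-2M/d}\qquad(M\ge0).\tag{4}$$
Taking $M=0$ gives $F_n\le C$.

**Step 2: the limit at a fixed $u$.** From now on the true parameter is $\theta_n$. Put $J=J(\theta)$ and $S_n=n^{-1/2}\sum_is_{\theta_n}(Y_i)$. By Lyapunov's theorem, $S_n$ converges in law to $S\sim N(0,J)$.

Fix $u$, and let $t_n=\theta_n+u/\sqrt n$ and $V_i=2(\xi_{t_n}/\xi_{\theta_n}-1)(Y_i)$. Lemma 1 gives
$$\mathbb E\big(\sqrt nV_1-u\cdot s_{\theta_n}(Y_1)\big)^2\to0,\qquad n\,\mathbb EV_1=-n\|\xi_{t_n}-\xi_{\theta_n}\|^2\to-\tfrac14u^\top Ju .$$
By Chebyshev's inequality, $\sum_i V_i=u\cdot S_n-\frac14u^\top Ju+o_{\mathbb P}(1)$.

By the first limit and (A2), the variables $nV_1^2$ are uniformly integrable, with means tending to $u^\top Ju$. The weak law of large numbers gives $\sum_i V_i^2=u^\top Ju+o_{\mathbb P}(1)$, and a union bound gives $\max_i|V_i|=o_{\mathbb P}(1)$. Since $2\log(1+v/2)=v-v^2/4+O(|v|^3)$ near zero,
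$$\log Z_n(u)=\sum_i2\log(1+V_i/2)=u\cdot S_n-\tfrac12u^\top Ju+\rho_n(u),\qquad\rho_n(u)=o_{\mathbb P}(1).$$

**Step 3: Fatou.** Let $G_R(x)=\int_{|u|<R}e^{u\cdot x-u^\top Ju/2}\,du$. For $n^{1/4}\ge R$,
$$X_n\ge G_R(S_n)-e^{R|S_n|}\int_{|u|<R}\big(1-e^{\rho_n(u)}\big)_+\,du .$$
The last integral tends to zero in mean, by bounded convergence. So the right side converges in law to $G_R(S)$.

Apply Fatou's lemma for convergence in law to $x\mapsto\log\max(x,e^{-M})$, which is continuous, nondecreasing and bounded below. Then let $M\to\infty$, using (4). This gives
$$\liminf_n\mathbb E\log X_n\ge\mathbb E\log G_R(S).$$
Since $\log G_1(S)\ge-C-|S|$, we may let $R\to\infty$ by monotone convergence. If $J$ is invertible, then
$$G_\infty(S)=\frac{(2\pi)^{d/2}}{j(\theta)}e^{S^\top J^{-1}S/2},\qquad\text{so}\qquad\mathbb E\log G_\infty(S)=\log\frac{(2\pi e)^{d/2}}{j(\theta)} .$$
If $J$ is singular, the integral diverges along $\ker J$, so $G_\infty(S)=\infty$. The claim follows in both cases. ∎

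**Proposition 4.** *For every bounded lower semicontinuous $f:\Theta\to\mathbb R$,*
$$\limsup_n\ \sup_W\Big(I_n(W)-L_n-\int f\,dW\Big)\le\log\int_\Theta e^{-f}j,$$
*where $W$ ranges over all probability measures on $\Theta$.*

*Proof.* For $t\in\mathbb R^d$, define the envelope
$$v_n(t)=\sup\big\{e^{F_n(\theta)-f(\theta)}:\ \theta\in\Theta,\ |\theta-t|<n^{-1/4}\big\},\qquad\sup\emptyset=0 .$$
It is a supremum of positive multiples of indicators of open balls. It is therefore lower semicontinuous and has positive integral. By Lemma 3 the $v_n$ are uniformly bounded, and they vanish outside a fixed bounded set.

Let $m_n=\int v_n(t)p_t^n\,dt\big/\int v_n$. For any $\theta\in\Theta$, keeping only $|t-\theta|<n^{-1/4}$ in the numerator gives
$$\frac{m_n(Y^n)}{p_\theta^n(Y^n)}\ge\frac{e^{F_n(\theta)-f(\theta)}\,n^{-d/2}X_n}{\int v_n}.$$
Take $-\mathbb E_\theta\log$ of both sides. The terms $F_n(\theta)$ cancel, leaving
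$$D(p_\theta^n\|m_n)\le f(\theta)+\frac d2\log n+\log\int v_n .$$
We have $I_n(W)\le\int D(p_\theta^n\|m_n)\,dW$, because the difference is the divergence of the output law from $m_n$. Hence
$$I_n(W)-L_n-\int f\,dW\le\log\int(2\pi e)^{d/2}v_n.\tag{5}$$

If $t\notin\Theta$, then $v_n(t)=0$ for large $n$. If $t\in\Theta$, choose $\theta_n$ attaining the supremum in $v_n(t)$ to within $1/n$. Then $\theta_n\to t$, so Lemma 3 and lower semicontinuity give
$$\limsup_n\,(2\pi e)^{d/2}v_n(t)\le e^{-f(t)}j(t).$$
Apply the reverse Fatou lemma in (5). ∎

## 6. Proof of the theorem

Put $f=\lambda^*(c-P)$ and $w^*=w_{\lambda^*}$, so that
$$j=\mathsf{JF}(\lambda^*)\,e^fw^*.\tag{6}$$
The map $\lambda\mapsto\int c\,w_\lambda$ is continuous. By minimality, either $\lambda^*=0$ or $\int c\,w^*=P$. In both cases $\int fw^*=0$.

Every feasible $W$ has $\int f\,dW\le0$. Proposition 4 therefore gives
$$\limsup_n\,(\mathrm{Cap}_n-L_n)\le\log\mathsf{JF}(\lambda^*).$$
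The density $w^*$ is feasible and bounded. Proposition 2 and (6) give
$$\liminf_n\,(I_n(w^*)-L_n)\ge\int w^*\log\frac j{w^*}=\log\mathsf{JF}(\lambda^*).$$
This proves (a) and (b).

For (c), apply Proposition 4 to the continuous function $f_\eta=\log\big((j+\eta)/w\big)$, where $\eta>0$. Since $\int e^{-f_\eta}j\le1$,
$$\limsup_n\,(I_n(w)-L_n)\le\int w\log\frac{j+\eta}w .$$
Let $\eta\downarrow0$ by monotone convergence. Together with Proposition 2 and (6), this yields
$$I_n(w)-L_n\ \longrightarrow\ \int w\log\frac jw=\log\mathsf{JF}(\lambda^*)-D(w\|w^*)+\lambda^*\int(c-P)\,w .$$
Subtracting (a) proves (c). ∎

## 7. Two remarks

Neither remark is used in the proof.

**Remark 1 (boundary points).** The lemma in [1, Appendix A] asserts that $D(p_\theta^n\|m)-L_n\to\log(j(\theta)/w(\theta))$ uniformly on all of $\Theta$, where $m$ is the mixture under $w$. Take $p_\theta=N(\theta,1)$, $\Theta=[0,1]$, $w=1$ and $\theta=0$. With $S=n^{-1/2}\sum_iY_i$ and $\Phi$ the normal distribution function,
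$$m/p_0^n=\sqrt{2\pi/n}\;e^{S^2/2}\,\big[\Phi(\sqrt n-S)-\Phi(-S)\big].$$
The limit is therefore $-\mathbb E\log\Phi(S)=1$, whereas the lemma predicts $0$. This boundary effect is well known, and it is usually handled by modifying the prior near the boundary (see [6]). The envelope $v_n$ extends slightly beyond $\Theta$ and so does this automatically.

**Remark 2 (the neighbourhood in (A2)).** If $\Theta$ is convex, as in every example of [1], the moment bound is needed only on $\Theta$. Intersect every parameter ball with $\Theta$, and restrict $v_n$ to $\Theta$. Step 1 of Lemma 3 still holds, because $\Theta$ fills a fixed fraction of each small ball centred in it. Steps 2 and 3 are needed only at interior points, because $\partial\Theta$ is a null set. The rest is unchanged.

For general compact $\Theta$, continuity in condition (iii) of [1] must refer to the ambient parameter region, as in Section 1. With continuity only relative to $\Theta$, the theorem would be false. To see this, let $\theta_k=1/\log k$ and $\Theta=[-1,0]\cup\{\theta_k:k\ge3\}$. Choose a smooth partition of unity $(\chi_k)$ on $(0,1)$, with each $\chi_k$ equal to $1$ near $\theta_k$ and to $0$ near $0$. Let $Y$ consist of a Bernoulli variable with mean $e^t/(1+e^t)$ and an independent variable $N$ with
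$$\mathbb P_t(N=k)=t_+^{10}\chi_k(t),\qquad\mathbb P_t(N=0)=1-t_+^{10}.$$
With suitably small radii $\delta(\theta)$, the moments in (iii) are continuous relative to $\Theta$. But under the uniform law on $\{\theta_k:3\le k\le e^{n^{1/10}}\}$, the sample reveals $\theta$ with probability at least $1-1/e$. The unconstrained capacity therefore grows at least like $n^{1/10}$.
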